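\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcounter{paraga}[section]
\renewcommand{\theparaga}{{\bf\arabic{paraga}.}}
\newcommand{\paraga}{\medskip \addtocounter{paraga}{1}
\noindent{\theparaga\ } }

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Nekhoroshev estimates in finite differentiability\\ from the action of a loop}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bounemoura proved that the actions of a $C^k$ near-integrable quasi-convex Hamiltonian system are stable for a polynomially long time. We give a short proof which follows one solution at a time and makes no change of coordinates. An almost closed piece of the orbit is closed up by an interpolation polynomial, and the action of the resulting loop is nearly constant. The proof keeps the radius of confinement $\eps^{\frac{1}{2n}}$, and raises the time exponent from $\frac{k-2}{2n}$ to $\frac12+\frac{k-1}{2n}$.
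\end{abstract}

\section{Introduction}\label{s1}

Consider a Hamiltonian
\[ H(\theta,I)=h(I)+f(\theta,I), \quad (\theta,I)\in\T^n\times\R^n, \]
in which $f$ has small size $\eps$. The actions $I(t)$ move with speed at most $\eps$, and the problem is to show that they stay near $I(0)$ for much longer than this bound guarantees.

\paraga For analytic systems with $h$ steep, Nekhoroshev (\cite{Nek77}) obtained an exponentially long time. When $h$ is quasi-convex, conservation of energy does a large part of the work (\cite{BG86}), and Lochak (\cite{Loc92}) showed that only neighbourhoods of periodic frequencies need to be studied. Marco and Sauzin (\cite{MS02}) carried his method over to Gevrey classes. For $H$ of class $C^k$ and $h$ quasi-convex, Bounemoura (\cite{Bou10}) proved that
\begin{equation}\label{old}
|I(t)-I(0)|\leq c_1\eps^{\frac{1}{2n}}, \quad |t|\leq c_2\eps^{-\frac{k-2}{2n}}.
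\end{equation}
His proof composes $k-2$ averaging transformations, controls their $C^k$ norms, and takes its arithmetic and geometric steps from \cite{MS02}. Later, Bambusi and Langella (\cite{BL20}) treated $C^\infty$ perturbations of the kinetic energy by a global normal form. Barbieri, Marco and Massetti (\cite{BMM22}) treated steep analytic $h$ and $k\geq n+1$ by analytic smoothing. In the quasi-convex case they reach the time exponent $\frac12+\frac{k-1}{2n}$, up to a logarithmic loss. All these proofs rest on resonant normal forms.

\paraga In Lochak's scheme the normal form serves a single purpose: it shows that $\omega\cdot I$ is almost conserved while the frequency is near a periodic vector $\omega$. We prove this directly. After one period the orbit almost returns to its starting point. We close it with the polynomial through its successive returns, and call $J$ the integral of $I\cdot d\theta$ over this loop. If the loop were carried by the flow, $J$ would be constant, by Poincar\'e's theorem on integral invariants. It fails to be carried by the flow only by an interpolation error, and this error bounds $\dot J$.

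There is thus no homological equation to solve, no flow or transformation to estimate, and no frequency map to invert. Beyond calculus, we use only Lagrange's interpolation remainder and Dirichlet's approximation theorem.

\paraga Several ingredients are borrowed. The combination of Dirichlet's theorem, periodic frequencies and convexity is Lochak's. Adiabatic invariants were written as actions of loops by Kruskal (\cite{Kru62}), who built the loops from formal series. Almost invariants attached to a single solution appear in the theory of modulated Fourier expansions (see \cite{GHL12}). The closest work is that of Gelfreich and Vieiro (\cite{GV18}, \cite{GV24}), who introduced polynomial interpolation of iterates as a substitute for averaging, and proved with it Nekhoroshev's theorem for analytic maps without normal forms. They interpolate all orbits to obtain a vector field, compare its flow with the map, and correct it to a Hamiltonian field. Our contribution is to use the interpolating arc of one orbit to close a loop, which makes these three steps unnecessary.

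To allow $\nabla h$ to vanish, we wait until the orbit crosses a resonance. This device is due to Bounemoura and Marco (\cite{BM11}). Yu and Li (\cite{YL26}) use a related argument, with the same convexity inequalities, to obtain analytic estimates that are uniform in the size of the frequency.

\section{Main result}\label{s2}

\paraga We keep the setting of \cite{Bou10}. Write $\T^n=\R^n/\Z^n$, let $|\,.\,|$ be the supremum norm, and let $B_R$ be the open ball of radius $R$ about $0\in\R^n$. The $C^k$ norm of a function is the largest supremum of its partial derivatives of order at most $k$, all assumed continuous up to the boundary. We consider
\begin{equation}\label{Ham}\tag{$\ast$}
H(\theta,I)=h(I)+f(\theta,I), \quad |f|_{C^k(\T^n\times B_R)}<\eps,
\end{equation}
and we assume that, for some positive $M$ and $m$,
\begin{equation}\label{B}\tag{B}
|h|_{C^k(B_R)}<M,
\end{equation}
\begin{equation}\label{C}\tag{C}
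\nabla h(I)\cdot v=0 \ \Longrightarrow\ \nabla^2h(I)v\cdot v\geq m|v|^2 \qquad (I\in B_R,\ v\in\R^n).
\end{equation}

\paraga The following statement contains~\eqref{old}, which is Theorem 2.1 of \cite{Bou10}.

\begin{theorem}\label{thm1}
Assume \eqref{Ham}, \eqref{B} and \eqref{C} with $k\geq3$, and let
\[ a=\frac12+\frac{k-1}{2n}, \quad b=\frac{1}{2n}. \]
There are positive constants $\eps_0,c_1,c_2$ such that, for $\eps\leq\eps_0$, every solution with $I(0)\in B_{R/2}$ satisfies
\[ |I(t)-I(0)|\leq c_1\eps^b, \quad |t|\leq c_2\eps^{-a}. \]
\end{theorem}

The constants depend only on $h$, and for $n\geq2$ only on $k,n,R,M,m$. (For $n=1$ no such uniformity is possible, since \eqref{C} holds for $h(I)=\gamma I$ with $\gamma\neq0$ arbitrarily small.) The proof also applies to the class $C^{k-1,1}$, because derivatives of order $k$ enter only through remainder terms, for which Lipschitz bounds suffice.

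\paraga The exponents improve near resonances. For a sub-module $\Lambda\subset\Z^n$ of rank $n-d$, with $1\leq d\leq n$, let $S_\Lambda$ be the set of $I\in B_R$ such that $\nabla h(I)$ is orthogonal to $\Lambda$.

\begin{theorem}\label{thm2}
Keep the hypotheses of Theorem~\ref{thm1}, fix $\Lambda$ and $\sigma,\gamma>0$, and let
\[ a_d=\frac12+\frac{k-1}{2d}, \quad b_d=\frac{1}{2d}. \]
There are positive constants $\eps_0',c_1',c_2'$ such that, for $\eps\leq\eps_0'$, every solution with $I(0)\in B_{R/2}$, $\dist(I(0),S_\Lambda)\leq\sigma\sqrt\eps$ and $|\nabla h(I(0))|\geq\gamma$ satisfies
\[ |I(t)-I(0)|\leq c_1'\eps^{b_d}, \quad |t|\leq c_2'\eps^{-a_d}. \]
\end{theorem}

The corresponding statement in \cite{Bou10} displays no lower bound on the frequency, but its proof uses isoenergetic non-degeneracy, which requires $\nabla h\neq0$. We remove this requirement from Theorem~\ref{thm1}, and we do not claim Theorem~\ref{thm2} without it. Indeed, for $h=\frac12I\cdot I$, $f=f(\theta)$, $d=1$ and $k\geq4$, the scaling $(I,t,f)\mapsto(\lambda I,t/\lambda,\lambda^2f)$ with $\lambda\to0$ would turn an estimate independent of $\gamma$ into an estimate for all time.

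\paraga We write $u\lesssim v$, or $u=O(v)$, when $|u|\leq Cv$ for a constant $C$ depending only on the data listed after Theorem~\ref{thm1} (and on $\Lambda,\sigma,\gamma$ for Theorem~\ref{thm2}). Throughout, $\eps\leq1$. Along any solution,
\begin{equation}\label{energy}
|\dot I|\leq\eps, \qquad |h(I(s))-h(I(t))|\leq2\eps,
\end{equation}
the second bound being conservation of energy. Section~\ref{s3} constructs the almost invariant, and Section~\ref{s4} deduces both theorems from it.

\section{Analytical part}\label{s3}

We lift the angles to $\R^n$, and write $x=(\theta,I)$ for a solution of $\dot x=V(x)$, where $V=(\nabla h+\partial_If,-\partial_\theta f)$. In this section we fix $T>0$, $\omega\in\R^n$ and $\mu>0$ such that
\begin{equation}\label{small}
T\omega\in\Z^n, \qquad \sqrt\eps\leq\mu\leq c_0, \qquad \delta:=T\mu\leq c_0,
\end{equation}
where $c_0\leq1$ is a small constant. A time $t$ is called \emph{admissible} if
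\[ I(t)\in B_{3R/4}, \qquad |\nabla h(I(t))-\omega|\leq\mu. \]

\subsection{Elementary estimates}

Put $\nu=\eps/\mu$, so that $\nu\leq\mu$ and $\nu\delta=T\eps$. We measure vectors of phase space with the norm
\[ \|(\theta,I)\|=\max\left(|\theta|,|I|/\nu\right). \]
In this norm the derivatives $D^jV$, $1\leq j\leq k-1$, are $O(\mu)$. Indeed, $\nabla h$ contributes $O(\nu^j)$, and $f$ contributes $O(\eps/\nu)$. For a curve $X$ in $\R^n\times B_R$, the derivative $(V\circ X)^{(l)}$ is a sum of terms $D^jV(X)[X^{(i_1)},\dots,X^{(i_j)}]$ with $i_1+\dots+i_j=l$. Hence
\begin{equation}\label{chain}
\|X^{(l)}\|\lesssim\delta^l \ \ (l\geq1) \quad\Longrightarrow\quad \|(V\circ X)^{(l)}\|\lesssim\mu\delta^l \ \ (1\leq l\leq k-1).
\end{equation}

We also need two classical facts about a function $g$ on $[0,i]$, $i\geq1$.
\begin{itemize}
\item[(i)] If $g$ is $C^i$, its forward difference $\sum_{j=0}^i(-1)^{i-j}\binom ijg(j)$ equals the mean of $g^{(i)}(u_1+\dots+u_i)$ over $[0,1]^i$. It is therefore bounded by $\sup\|g^{(i)}\|$.
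\item[(ii)] If $g$ is $C^{i+1}$, the polynomial of degree at most $i$ which agrees with $g$ at $0,\dots,i$ differs from $g$ on $[0,1]$ by at most $\sup\|g^{(i+1)}\|$. This is Lagrange's remainder formula, applied to each component.
\end{itemize}

\subsection{Interpolation of the orbit}

Since $H$ is periodic in time-independent angles and $T\omega\in\Z^n$, each curve
\[ x_j(s)=x(s+jT)-j\,(T\omega,0), \quad j=0,1,2,\dots, \]
is again a solution. Define
\[ \Delta_i(s)=\sum_{j=0}^i(-1)^{i-j}\binom ijx_j(s), \qquad X_i(s,u)=\sum_{l=0}^i\binom ul\Delta_l(s). \]
Thus $X_i(s,\cdot)$ is Newton's polynomial, with $X_i(s,j)=x_j(s)$ for $0\leq j\leq i$. Set $r=k-2\geq1$ and $X=X_r$. The arc $X(t,\cdot)$ is short and almost moves with the flow.

\begin{lemma}\label{arc}
If $t$ is admissible and $0\leq u\leq1$, then at $(t,u)$
\[ \|\partial_uX\|\lesssim\delta, \qquad \|\partial_tX-V(X)\|\lesssim\mu\delta^{k-1}. \]
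\end{lemma}

\begin{proof}
As $|\dot I|\leq\eps$ and $T\eps\leq\mu\delta$ is small, the solution exists on a neighbourhood of $[t,t+rT]$. On this interval $|I(s)-I(t)|\leq r\mu\delta$, and therefore $\|\dot x(s)-(\omega,0)\|\lesssim\mu$. We show by induction on $i=1,\dots,r$ that
\begin{equation}\label{diff}
\|\Delta_i(s)\|\lesssim\delta^i, \qquad t\leq s\leq t+(r-i)T.
\end{equation}
For $i=1$, integrate $\dot x-(\omega,0)$ over $[s,s+T]$.

Suppose \eqref{diff} holds up to the index $i$, and take $s$ as in \eqref{diff} and $0\leq u\leq i$. The action component of $X_i$ is within $O(\nu\delta)$ of $I(t)$, so it lies in $B_R$. Since $\binom uj$ has degree $j$, we have $\|\partial_u^lX_i\|\lesssim\delta^l$ for all $l\geq1$. By \eqref{chain},
\begin{equation}\label{VX}
\|\partial_u^l(V\circ X_i)\|\lesssim\mu\delta^l, \qquad 1\leq l\leq k-1.
\end{equation}
Now $\dot x_j(s)=V(X_i(s,j))$ for $0\leq j\leq i$. So $\dot\Delta_i(s)$ is the $i$-th forward difference of $u\mapsto V(X_i(s,u))$, and (i) gives $\|\dot\Delta_i(s)\|\lesssim\mu\delta^i$. If $i<r$, the identity $\Delta_{i+1}(s)=\Delta_i(s+T)-\Delta_i(s)$ then gives \eqref{diff} for $i+1$.

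The case $i=r$, $s=t$ yields the bound on $\partial_uX$. Moreover $\partial_tX(t,\cdot)$ is a polynomial of degree at most $r$ which agrees with $V(X(t,\cdot))$ at $0,\dots,r$. The second bound follows from (ii) and \eqref{VX} with $l=r+1=k-1$.
\end{proof}

\subsection{The almost invariant}

Write $X=(\Theta,Y)$. Follow the orbit from $x(t)$ to $x(t+T)$, then run back along the arc from $X(t,1)$ to $X(t,0)$. This is a loop in $\T^n\times B_R$, and its action is
\[ J(t)=\int_t^{t+T}I(s)\cdot\dot\theta(s)\,ds-\int_0^1Y(t,u)\cdot\partial_u\Theta(t,u)\,du. \]

\begin{proposition}\label{inv}
If $t$ is admissible, then
\[ |\dot J(t)|\lesssim\eps\delta^k, \qquad |J(t)-T\omega\cdot I(t)|\lesssim T\eps. \]
\end{proposition}

\begin{proof}
Let $\Omega((\theta,I),(\theta',I'))=\theta\cdot I'-I\cdot\theta'$. Then $\Omega(V,\cdot)=dH$ and $|\Omega(w,w')|\leq2n\nu\|w\|\|w'\|$. The first integral in $J$ has derivative $[Y\cdot\partial_t\Theta]_{u=0}^{u=1}$. Differentiating the second one and integrating by parts in $u$ produces the same boundary term, and we are left with
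\begin{align*}
\dot J&=\int_0^1\Omega(\partial_tX,\partial_uX)\,du\\
&=H(X(t,1))-H(X(t,0))+\int_0^1\Omega(\partial_tX-V(X),\partial_uX)\,du.
\end{align*}
The two values of $H$ are equal, by conservation of energy. By Lemma~\ref{arc}, the last integral is $O(\nu\cdot\mu\delta^{k-1}\cdot\delta)=O(\eps\delta^k)$.

The lifted angle increases by $T\omega$ along the loop, so
\[ J(t)-T\omega\cdot I(t)=\int_t^{t+T}(I(s)-I(t))\cdot\dot\theta(s)\,ds-\int_0^1(Y-I(t))\cdot\partial_u\Theta\,du. \]
The second integral is $O(T\eps\delta)$, by Lemma~\ref{arc}. In the first, $|I(s)-I(t)|\leq T\eps\leq\sqrt\eps$ and $\dot\theta(s)=\nabla h(I(s))+O(\eps)$. By Taylor's formula the integrand is $h(I(s))-h(I(t))+O(\eps)$, and this is $O(\eps)$ by \eqref{energy}.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{s4}

\paraga The arithmetic input is Dirichlet's theorem, in the form given by the pigeonhole principle: \emph{for $\alpha\in\R^l$ and $0<\beta\leq1$, there is an integer $q$ with $1\leq q\leq(2/\beta)^l$ and $\dist(q\alpha,\Z^l)\leq\beta$.} For $l=0$ we take $q=1$.

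\paraga The geometric input is one inequality. By \eqref{energy}, it applies to any two points of an orbit whose actions lie in $B_{3R/4}$.

\begin{lemma}\label{conv}
There are constants $c,C>0$ such that, if $I,I'\in B_{3R/4}$ and $|h(I')-h(I)|\leq2\eps$, then
\[ c|I-I'|^2-C\eps\leq\nabla h(I)\cdot(I-I'). \]
\end{lemma}

\begin{proof}
By \eqref{C} and compactness there is $\eta>0$ such that, on $B_{3R/4}$ and for $|v|=1$,
\begin{equation}\label{eta}
|\nabla h\cdot v|\leq\eta \ \Longrightarrow\ \nabla^2h\,v\cdot v\geq m/2.
\end{equation}
With $\lambda=(n^2M+m)/\eta^2$ we get $\nabla^2h\,v\cdot v+\lambda(\nabla h\cdot v)^2\geq m/2$ for all such $v$. So the function $F=e^{\lambda(h-h(I))}$ satisfies $\nabla^2F\,v\cdot v\geq2\lambda c|v|^2$ on $B_{3R/4}$, where $c=\frac m4e^{-2\lambda M}$. Taylor's formula gives
\[ 1+\lambda\nabla h(I)\cdot(I'-I)+\lambda c|I'-I|^2\leq F(I')\leq e^{2\lambda\eps}=1+O(\eps). \qedhere \]
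\end{proof}

For $n\geq2$ one can choose $\eta$ in terms of $n,R,M,m$ alone; this is needed only for the uniformity of the constants. Given $I$ and $v$, pick $w$ with $|w|=1$, $\nabla h(I)\cdot w=0$ and $\nabla^2h(I)v\cdot w\geq0$. For a small constant $\kappa>0$, put $v'=v+\kappa w$ and $\phi(s)=\nabla h(I+sw)\cdot v'$. Then $\phi(0)=\nabla h(I)\cdot v$, $\phi'(0)\geq\kappa m$ and $\phi''=O(1)$. If $|\phi(0)|\leq\kappa^4$, it follows that $\phi$ vanishes at some $s\in[-\kappa^2,\kappa^2]$. Condition \eqref{C} at $(I+sw,v')$ gives $\nabla^2h(I)v\cdot v\geq m-O(\kappa)$. So \eqref{eta} holds with $\eta=\kappa^4$.

\paraga Together, Proposition~\ref{inv} and Lemma~\ref{conv} confine any solution whose frequency is, at some moment, nearly periodic.

\begin{proposition}\label{trap}
Let $1\leq d\leq n$, $\beta=\eps^{\frac{1}{2d}}$, and let $A\geq1$ be a constant. Suppose that $I(t_0)\in B_{2R/3}$ and that, for some real $T$,
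\begin{equation}\label{approx}
A^{-1}\leq T\leq A\beta^{1-d}, \qquad \dist\big(T\nabla h(I(t_0)),\Z^n\big)\leq A\beta.
\end{equation}
If $\eps$ is small enough, then $|I(t)-I(t_0)|\lesssim\beta$ for $|t-t_0|\leq c'\eps^{-a_d}$, where $c'>0$ is a constant.
\end{proposition}

\begin{proof}
Put $\mu=A\beta/T$, so that $\sqrt\eps=\beta^d\leq\mu\leq A^2\beta$. Choose $\omega\in T^{-1}\Z^n$ with $|\nabla h(I(t_0))-\omega|\leq\mu$. For a constant $K$ to be fixed, set
\[ \xi(t)=I(t)-I(t_0), \quad L=1+nMK, \quad \tau=L^{-k}\eps^{-\frac12}(T\mu)^{1-k}=L^{-k}A^{1-k}\eps^{-a_d}. \]
Consider an interval containing $t_0$ on which $|t-t_0|\leq\tau$ and $|\xi(t)|\leq K\mu$. For small $\eps$, the triple $(T,\omega,L\mu)$ satisfies \eqref{small}, and every time in the interval is admissible for it. Proposition~\ref{inv} gives
\[ |\omega\cdot\xi|\lesssim\eps+T^{-1}\eps(TL\mu)^k\tau=\eps+\sqrt\eps\,\mu\leq2\mu^2. \]
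By Lemma~\ref{conv},
\[ c|\xi|^2\leq C\eps+|\omega\cdot\xi|+n\mu|\xi|\lesssim\mu^2+\mu|\xi|. \]
The implied constants do not depend on $K$, so $|\xi|\leq K_0\mu$ with $K_0$ independent of $K$. Take $K=2K_0$. By continuity, $|\xi|$ cannot reach $K\mu$ while $|t-t_0|\leq\tau$.
\end{proof}

\paraga It remains to find $T$ as in \eqref{approx}. When the frequency is not small, this can be done at $t_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\beta=\eps^{\frac{1}{2d}}$, and pick $I_*\in S_\Lambda$ with $|I_*-I(0)|\leq2\sigma\sqrt\eps$. Fix a basis of the space $\Lambda^\perp$ made of integer vectors, and let $w\in\R^d$ be the coordinates of $\nabla h(I_*)$ in it. For small $\eps$ we have $\gamma/2\leq|\nabla h(I_*)|\leq M$, so $1\lesssim|w|\lesssim1$. One component of $w/|w|$ is $\pm1$. Apply Dirichlet's theorem to the other $d-1$, and put $T=q/|w|$. Then $1\lesssim T\lesssim\beta^{1-d}$ and $\dist(Tw,\Z^d)\leq\beta$, whence
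\[ \dist\big(T\nabla h(I(0)),\Z^n\big)\lesssim\beta+T\sqrt\eps\lesssim\beta. \]
Proposition~\ref{trap} applies with $t_0=0$.
\end{proof}

With $\Lambda=\{0\}$, this already proves Theorem~\ref{thm1} when $\nabla h$ is bounded away from zero.

\paraga Condition \eqref{C} also allows critical points of $h$, near which the period $q/|w|$ may be too long. We then choose $t_0$ later along the orbit.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\beta=\eps^{\frac{1}{2n}}$, $\varpi(t)=\nabla h(I(t))$ and $\xi(t)=I(t)-I(0)$. We treat positive times, negative ones being handled in the same way. It is enough to prove $|\xi|\lesssim\beta$ on every interval $[0,t_*]$, $t_*\leq c_2\eps^{-a}$, on which $I(t)\in B_{2R/3}$. For small $\eps$, this bound prevents the action from leaving $B_{2R/3}$.

\medskip

{\it First step.} Suppose $|\varpi(s)|\leq\beta$ for some $s\in[0,t_*]$. Lemma~\ref{conv} gives
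\[ c|I(t)-I(s)|^2\leq C\eps+n\beta|I(t)-I(s)|. \]
So $|I(t)-I(s)|\lesssim\beta$ on the whole interval, and we are done. From now on $|\varpi|>\beta$ on $[0,t_*]$.

\medskip

{\it Second step.} Put
\[ N=\lceil|\varpi(0)|/\beta\rceil, \qquad P(t)=N/|\varpi(t)|, \qquad \alpha(t)=P(t)\varpi(t). \]
Then $\beta^{-1}\leq P(0)\leq2\beta^{-1}$, and $\alpha(t)$ always has a component equal to $\pm N$. Let $t_0$ be the first time at which two components of $\alpha$ are integers, or $t_0=t_*$ if there is none. Before $t_0$, the continuous curve $\alpha$ stays in one open unit cell of one face of the cube $[-N,N]^n$. Hence $|\alpha(t)-\alpha(0)|\leq1$ on $[0,t_0]$.

Apply Lemma~\ref{conv} to the pairs $(I(t),I(0))$ and $(I(0),I(t))$, multiply by $P(t)$ and $P(0)$ respectively, and add. For $t\leq t_0$ we get
\[ (P(0)+P(t))\,(c|\xi|^2-C\eps)\leq(\alpha(t)-\alpha(0))\cdot\xi\leq n|\xi|. \]
Therefore $c|\xi|^2\leq C\eps+n\beta|\xi|$, and $|\xi|\lesssim\beta$ on $[0,t_0]$. If $t_0=t_*$, which is always the case for $n=1$, we are done.

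\medskip

{\it Third step.} Otherwise two components of $\alpha(t_0)$ are integers. The numbers $|\varpi(0)|$ and $|\varpi(t_0)|$ exceed $\beta$ and differ by $O(\beta)$, so they are comparable, and $\beta^{-1}\lesssim P(t_0)\lesssim\beta^{-1}$. Apply Dirichlet's theorem to the other $n-2$ components of $\alpha(t_0)$, and put $T=qP(t_0)$. Then
\[ 1\lesssim T\lesssim\beta^{1-n}, \qquad \dist(T\varpi(t_0),\Z^n)\leq\beta. \]
Proposition~\ref{trap}, with $d=n$, gives $|I(t)-I(t_0)|\lesssim\beta$ on $[t_0,t_*]$ if we take $c_2=c'$. With the second step, this proves the theorem.
\end{proof}

\end{document}
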